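\documentclass[a4paper,10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{standing}[thm]{Standing Assumption}

\newcommand{\gm}{\Gamma}
\newcommand{\h}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newenvironment{pf}[1][Proof]{\par\medskip{\bf\emph{#1:}} }{\qed\par\bigskip}

\title{\bf Hall's equivalence for Hecke pairs:\\ enveloping $C^*$-algebras and types}
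\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall asked when every $^*$-representation of the Hecke algebra of a pair $(G,\gm)$ comes from a unitary representation of $G$. We show that neither of two natural conditions is sufficient. The first is the existence of an enveloping $C^*$-algebra. We solve Hall's problem for panel stabilizers in simply laced buildings, and thereby answer a question of Kaliszewski, Landstad and Quigg in the negative. The second is that the smooth categories be equivalent. We construct a Bushnell--Kutzko type in the split adjoint group of type $D_4$ over $\QQ_2$ which does not preserve unitarity. We also answer Palma's questions on $BG^*$-algebras and on the existence of full crossed products by Hecke pairs.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

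The goal of this article is to decide whether either of two natural hypotheses, one analytic and one algebraic, allows the unitary representations of a group to be recognized from one of its Hecke algebras.

One calls $(G,\gm)$ a \emph{Hecke pair} when the subgroup $\gm$ has finite orbits on $G/\gm$. The double cosets then span a $^*$-algebra, the \emph{Hecke algebra} $\h(G,\gm)$, which stands in for the group algebra of the ``quotient'' $G/\gm$. In Palma's theory \cite{palmaI,palmaII} it is the crossed product of $\CC$ by the pair, and it acts in every covariant representation.

A unitary representation of $G$ gives a $^*$-representation of $\h(G,\gm)$ on its $\gm$-fixed vectors. The pair satisfies \emph{Hall's equivalence} if all unital $^*$-representations arise in this way. Hall \cite{hall} showed that this fails for $(SL_2(\QQ_p),SL_2(\ZZ_p))$. That pair has two defects: its Hecke algebra has no enveloping $C^*$-algebra, and taking fixed vectors is not an equivalence even for smooth representations. Each defect suggests a criterion.

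The analytic criterion concerns the canonical surjections
\begin{align}\label{chain}
C^*(G,\gm)\longrightarrow C^*(L^1(G,\gm))\longrightarrow pC^*(G)p\longrightarrow C^*_r(G,\gm)\,.
\end{align}
Here $G$ is completed so that $\gm$ is compact and open, $p$ is the projection defined by $\gm$, and $C^*(G,\gm)$ is the enveloping $C^*$-algebra of $\h(G,\gm)$, which need not exist. Kaliszewski, Landstad and Quigg \cite{klq} proved that Hall's equivalence holds exactly when $C^*(G,\gm)$ exists and the first two maps are injective. They asked whether existence alone is enough. Palma \cite[Section 7]{palmaenv} asked whether existence at least makes the first map injective.

Both answers are negative. Let $G$ act Weyl-transitively on a building with $q+1$ chambers in each panel, and let $\gm$ be the stabilizer of a panel. Suppose that the Coxeter diagram is connected and simply laced, with spectral radius $\theta$. Theorem \ref{thm panel} says that $C^*(G,\gm)$ always exists, while
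\begin{align*}
\text{Hall's equivalence holds}\quad\Longleftrightarrow\quad \theta\le q^{1/2}+q^{-1/2}\,.
\end{align*}
Beyond this threshold the first map in (\ref{chain}) has a kernel if $q=1$, and the second has one if $q\geq 3$. The simplest counterexample is a Coxeter group on four generators with a subgroup of order two.

The algebraic criterion comes from the theory of reductive $p$-adic groups. A \emph{type} in the sense of Bushnell and Kutzko \cite{bk} identifies a product of Bernstein components with the module category of a Hecke algebra, and one would like this identification to preserve unitarity. For the Iwahori subgroup this is a question of Borel \cite{borel}, answered affirmatively by Barbasch and Moy \cite{bm89,bm93}. Barbasch and Ciubotaru \cite{bc} treated many other types. Ciubotaru \cite{ciubotaru} then proved it for every type satisfying a rigidity assumption, which is automatic for $GL_n$. As far as we know, the case of an arbitrary type has remained open.

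We show that the general statement is false (Theorem \ref{thm type}). The split adjoint group $G$ of type $D_4$ over $\QQ_2$ has a compact open subgroup $\gm$ such that:
\begin{itemize}
\item the trivial representation of $\gm$ is a type;
\item some irreducible representation of $G$ is not unitarizable, although its $\gm$-fixed vectors form a nonzero $^*$-representation of $\h(G,\gm)$;
\item $\h(G,\gm)$ has no enveloping $C^*$-algebra.
\end{itemize}
This type belongs to a finite set of Bernstein components, and its construction uses the residue field $\FF_2$. Over an arbitrary non-archimedean local field we obtain the same conclusions for a self-adjoint special idempotent. We leave open the question for types of a single component.

The closest positive result is due to Caprace, Lou\'e and Thom \cite{clt}, who proved Hall's equivalence for \emph{chamber} stabilizers in all thick locally finite buildings. We use it for one implication of Theorem \ref{thm panel}, together with an estimate modelled on Garland's method \cite{garland}. Our threshold is given by the matrix which appears in the criteria for property (T) of \cite{dj,kassabov}. The reflection module that carries this matrix goes back to \cite{cik}, and its indefinite forms are used in \cite{clt} to obstruct property (T).

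The article is arranged as follows. Section \ref{sec prelim} collects the background. Sections \ref{sec panel} and \ref{sec type} treat the analytic and the algebraic criterion. Section \ref{sec solvable} contains two solvable examples. One shows that amenability does not force $C^*(L^1(G,\gm))=C^*_r(G,\gm)$. The other shows that full crossed products may fail to exist when $C^*(G,\gm)$ exists, which answers \cite[Open Question 4.5]{palmaII}.

\section{Preliminaries}\label{sec prelim}

In this section we fix our notation and state the known results on completions and on Iwahori--Hecke algebras that we need.

\begin{convention}
From now on $G$ is a totally disconnected locally compact group, possibly discrete, and $\gm$ is a compact open subgroup. Representations of unital algebras are unital. Hermitian forms are linear in the first variable, and may be indefinite or degenerate.
\end{convention}

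\subsection{Hecke algebras and their completions}

Let $\h(G)$ be the convolution $^*$-algebra of locally constant, compactly supported functions on $G$. The normalized characteristic function of a compact open subgroup $K$ is a projection $p_K\in\h(G)$. With $p:=p_\gm$ we have $\h(G,\gm)=p\h(G)p$.

The elements $pgp$, one for each double coset, form a basis of $\h(G,\gm)$. They have disjoint supports and $L^1$-norm one. Since $^*$-representations of $L^1(G,\gm)$ are contractive, a $^*$-representation $\pi$ of $\h(G,\gm)$ extends to $C^*(L^1(G,\gm))$ if and only if
\begin{align}\label{L1}
\|\pi(pgp)\|\le 1\qquad\text{for all } g\in G\,.
\end{align}

\begin{df}
A $^*$-representation $\pi$ of $\h(G,\gm)$ is \emph{positive} if $\pi(f^*f)\ge 0$ for every $f\in\h(G)p$.
\end{df}

\begin{thm}[\cite{klq}, Section 5, and \cite{tzanev}]\label{thm known}
A $^*$-representation of $\h(G,\gm)$ is positive if and only if it extends to $pC^*(G)p$, if and only if it is the representation on the $\gm$-fixed vectors of a unitary representation of $G$. The last map in (\ref{chain}) is injective if and only if $G$ is amenable.
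\end{thm}

Thus Hall's equivalence means that every $^*$-representation is positive.

As in \cite{palmaI}, a \emph{pre-$^*$-representation} is a $^*$-homomorphism into the adjointable operators on an inner product space. A $^*$-algebra is a \emph{$BG^*$-algebra} if it acts by bounded operators in all of its pre-$^*$-representations. Such an algebra has an enveloping $C^*$-algebra, as one sees by forming algebraic direct sums.

\subsection{Iwahori--Hecke algebras}\label{sec IH}

Let $(W,S)$ be a Coxeter system with a finite, connected, simply laced diagram. We write $s\sim t$ if $st$ has order $3$; all other pairs of generators commute. Let $\theta$ be the largest eigenvalue of the adjacency matrix of the diagram. Fix $q\ge1$ and put
\begin{align*}
\lambda:=(q^{1/2}+q^{-1/2})^{-1}\,.
\end{align*}
For $s\ne t$ we put $\lambda_{st}:=\lambda$ if $s\sim t$, and $\lambda_{st}:=0$ otherwise.

The Iwahori--Hecke algebra $H$ has a basis $\{T_w\}_{w\in W}$, with $T_w^*=T_{w^{-1}}$. It is presented by the braid relations and by $(T_s-q)(T_s+1)=0$. We will use the projections
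\begin{align*}
e_s:=\frac{1+T_s}{1+q}\,,\qquad f_s:=1-e_s\,,\qquad
e_{st}:=\frac{\sum_{w\in\langle s,t\rangle}T_w}{\sum_{w\in\langle s,t\rangle}q^{\ell(w)}}\quad(s\neq t)\,.
\end{align*}
We have $e_se_{st}=e_{st}e_s=e_{st}$. If $s$ and $t$ commute then $e_se_t=e_{st}$, and if $s\sim t$ then multiplying out gives
\begin{align}\label{braid}
e_se_te_s-e_{st}=\lambda^2(e_s-e_{st})\,.
\end{align}
For $s\sim t$ the braid relation is equivalent to $e_se_te_s-\lambda^2e_s=e_te_se_t-\lambda^2e_t$, and also to the same equality for $f_s$ and $f_t$.

Let $E$ be the vector space with basis $\{\alpha_s\}_{s\in S}$ and Hermitian form
\begin{align*}
\langle\alpha_s,\alpha_s\rangle=1\,,\qquad\langle\alpha_s,\alpha_t\rangle=-\lambda_{st}\quad(s\ne t)\,.
\end{align*}
The smallest eigenvalue of this matrix is $1-\lambda\theta$. The self-adjoint idempotents $P_sm:=\langle m,\alpha_s\rangle\alpha_s$ satisfy
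\begin{align}\label{refl}
P_sP_t=0\quad(s\ne t,\ s\not\sim t)\,,\qquad P_sP_tP_s=\lambda^2P_s\quad(s\sim t)\,.
\end{align}
Hence $E$ is an $H$-module in two ways. The assignment $f_s\mapsto P_s$ defines the \emph{reflection module} \cite{cik}, and $e_s\mapsto P_s$ defines the \emph{twisted reflection module}.

In either case each $\alpha_s$ generates $E$, because the diagram is connected. A submodule which is not contained in the radical $E^\perp$ of the form contains some $\alpha_s$. Therefore $E/E^\perp$ is irreducible.

\section{Hall's equivalence for panel stabilizers}\label{sec panel}

In this section we solve Hall's problem for a family of pairs whose Hecke algebras all have enveloping $C^*$-algebras.

\begin{standing}
Let $(W,S)$ be as in Section \ref{sec IH}. Either $q=1$, $G=W$ and $B$ is the trivial subgroup; or $q\ge2$, the group $G$ acts continuously, properly and Weyl-transitively on a building of type $(W,S)$ with $q+1$ chambers in each panel, and $B$ is the stabilizer of a chamber. We fix $r\in S$ and put $\gm:=B\cup BrB$.
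\end{standing}

Complete Kac--Moody groups over $\FF_q$ give examples for every diagram and every prime power $q$ \cite[Chapter 8]{marquis}. We have $G=\bigsqcup_w BwB$ and $\h(G,B)=H$, with $p_Bwp_B=q^{-\ell(w)}T_w$. Thus $p=e_r$ and $\h(G,\gm)=e_rHe_r$.

We will use the theorem of Caprace, Lou\'e and Thom \cite[Section 1]{clt} that $(G,B)$ satisfies Hall's equivalence when $q\ge2$. For $q=1$ this statement is trivial.

\begin{thm}\label{thm panel}
The Hecke pair $(G,\gm)$ has the following properties:
\begin{itemize}
\item[i)] $\h(G,\gm)$ is a $BG^*$-algebra. In particular $C^*(G,\gm)$ exists.
\item[ii)] Hall's equivalence holds if and only if $\theta\le q^{1/2}+q^{-1/2}$.
\item[iii)] If $q=1$ and $\theta>2$, then $C^*(G,\gm)\to C^*(L^1(G,\gm))$ is not injective.
\item[iv)] If $q\ge3$, then $C^*(G,\gm)\to C^*(L^1(G,\gm))$ is an isomorphism.
\end{itemize}
\end{thm}

Three lemmas are needed for the proof.

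\subsection{The induced module}

Let $\pi$ be a pre-$^*$-representation of $e_rHe_r$ on $\mathscr V$. We consider the $H$-module and the Hermitian form
\begin{align*}
M:=He_r\otimes_{e_rHe_r}\mathscr V\,,\qquad
\langle a\otimes\xi,b\otimes\eta\rangle:=\langle\pi(b^*a)\xi,\eta\rangle\,.
\end{align*}
Then $\langle hm,m'\rangle=\langle m,h^*m'\rangle$ for $h\in H$. Put $M_s:=e_sM$, so that $M_r$ is identified with $\mathscr V$. Since $He_r$ is spanned by nonempty products of the $e_s$, we have $M=\sum_sM_s$.

\begin{lemma}\label{lem local}
Each $M_s$ is isometric to $\mathscr V$, so the form is positive definite on it. If $s\neq t$ and $m\in M_t$, then $e_sm$ is the orthogonal sum of $e_{st}m$ and $(e_s-e_{st})m$, and
\begin{align}\label{angle}
\|(e_s-e_{st})m\|=\lambda_{st}\,\|m-e_{st}m\|\,.
\end{align}
In particular $e_s:M_t\to M_s$ is a contraction.
\end{lemma}

\begin{pf}
For $s\sim t$ let $v:=e_{st}+\lambda^{-1}(e_se_t-e_{st})$. By (\ref{braid}) we have $v^*v=e_t$ and $vv^*=e_s$, so $v$ is an isometry of $M_t$ onto $M_s$. The first claim follows because the diagram is connected.

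The projections $e_{st}$ and $e_s-e_{st}$ are orthogonal, and $e_t(e_s-e_{st})e_t=\lambda_{st}^2(e_t-e_{st})$. This gives the second claim, and the third follows since $\lambda_{st}\le1$.
\end{pf}

\begin{lemma}\label{lem garland}
If $\mathscr V$ is a Hilbert space and $\lambda\theta\le1$, then the form on $M$ is positive semidefinite.
\end{lemma}

\begin{pf}
Let $\mathscr K$ be the external Hilbert space direct sum of the spaces $M_s$, and let $\Sigma:\mathscr K\to M$ be the surjection that adds the coordinates. By Lemma \ref{lem local} the Hermitian form
\begin{align*}
\beta(m,m'):=\langle\Sigma m,\Sigma m'\rangle=\sum_{s,t}\langle e_sm_t,m'_s\rangle
\end{align*}
is bounded on $\mathscr K$. We have to prove that $\beta(m,m)\geq0$.

For $s\ne t$ and $x\in e_{st}M$, consider the vector with coordinate $x$ at $s$, $-x$ at $t$, and zero elsewhere. It is killed by $\Sigma$. The closed span of all such vectors therefore lies in the radical of $\beta$, and we may assume that $m$ is orthogonal to it. This means that $e_{st}m_s=e_{st}m_t$ for all $s\neq t$. Then
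\begin{align*}
\langle e_sm_t,m_s\rangle=\|e_{st}m_s\|^2+\langle(e_s-e_{st})m_t,m_s\rangle\,,
\end{align*}
and from (\ref{angle}) we obtain
\begin{align*}
\beta(m,m)\;\ge\;\sum_s\|m_s\|^2-\sum_{s\ne t}\lambda_{st}\|m_s\|\,\|m_t\|\;\ge\;(1-\lambda\theta)\sum_s\|m_s\|^2\,.
\end{align*}
The right hand side is nonnegative.
\end{pf}

\begin{lemma}\label{lem L1}
If $q\ge3$, then $\|\pi(pgp)\|\le1$ for all $g\in G$.
\end{lemma}

\begin{pf}
Define a seminorm on $M$ by
\begin{align*}
N(m):=\inf\Big\{\sum_t\|m_t\| : m=\sum_tm_t\,,\ m_t\in M_t\Big\}\,.
\end{align*}
Lemma \ref{lem local} gives $\|e_rm\|\le N(m)$. We claim that $A_s:=q^{-1}T_s=e_s-q^{-1}f_s$ does not increase $N$. It is enough to show that $N(A_sm)\le\|m\|$ for $m\in M_t$. If $s$ and $t$ commute, then $A_s$ preserves $M_t$ and is a contraction there.

Suppose $s\sim t$, and put $a:=e_{st}m$, $b:=m-a$ and $\tau:=q^{-1/2}$. Then
\begin{align*}
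A_sm=\big(\tau a+(1+q^{-1})e_sb\big)+\big((1-\tau)a-q^{-1}b\big)\,.
\end{align*}
The first bracket lies in $M_s$. Its norm is $\tau\|m\|$, by Lemma \ref{lem local} and the equality $(1+q^{-1})\lambda=\tau$. The second bracket lies in $M_t$. Its norm is at most $(1-\tau)\|m\|$, because $q^{-1}\le1-\tau$ when $q\ge3$. This proves the claim.

If $g\in BwB$ and $w=s_1\cdots s_k$ is reduced, then $pgp=e_rA_{s_1}\cdots A_{s_k}e_r$. Hence $\|\pi(pgp)\xi\|\le N(\xi)\le\|\xi\|$ for $\xi\in M_r$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm panel}]
$i)$ The algebra $e_rHe_r$ is spanned by the products $e_re_{s_1}\cdots e_{s_k}e_r$. By Lemma \ref{lem local} they act as contractions in every pre-$^*$-representation.

$ii)$ Suppose $\lambda\theta\le1$, and let $\pi$ be a $^*$-representation. By Lemma \ref{lem garland} we can form the separated completion $\overline M$ of $M$. Since $H$ is generated by projections, it acts on $\overline M$ by bounded operators, and $e_r\overline M=M_r$. By Hall's equivalence for $(G,B)$, the $H$-module $\overline M$ is the space of $B$-fixed vectors of a unitary representation of $G$. The $\gm$-fixed vectors of that representation afford $\pi$.

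For the converse, let $E$ be the twisted reflection module. Then $e_rE=\CC\alpha_r$, so
\begin{align}\label{chi}
\chi(h):=\langle h\alpha_r,\alpha_r\rangle
\end{align}
is a one-dimensional $^*$-representation of $e_rHe_r$. Every vector of $E$ has the form $f\alpha_r$ with $f\in He_r\subseteq\h(G)p$, and $\langle f\alpha_r,f\alpha_r\rangle=\chi(f^*f)$. If $\lambda\theta>1$ this number is negative for some $f$, so $\chi$ is not positive.

$iii)$ Now $s$ acts on $E$ as $2P_s-1$ and $\lambda=\frac12$. Hence $W$ preserves the lattice spanned by the $\alpha_s$, and $st\,\alpha_s=\alpha_t$ whenever $s\sim t$. It follows that each coefficient $\langle w\alpha_s,\alpha_t\rangle$ lies in $\frac12\ZZ$ and equals $\chi(pw'p)$ for some $w'\in W$.

Suppose $\chi$ satisfies (\ref{L1}). These coefficients then take finitely many values, so $W$ acts on $E/E^\perp$ through a finite group. Since $E/E^\perp$ is irreducible, its form is a multiple of an invariant inner product. The multiple is positive because $\langle\alpha_r,\alpha_r\rangle=1$. This contradicts $\theta>2$.

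$iv)$ This follows from Lemma \ref{lem L1} and (\ref{L1}).
\end{pf}

\subsection{Examples}

\begin{ex}\label{ex K4}
Let $G=\langle s_1,\dots,s_4\mid s_i^2=1,\ (s_is_j)^3=1\rangle$ and $\gm=\{1,s_1\}$. This is the reflection group of the regular ideal tetrahedron in hyperbolic space, and $\theta=3$. For $w=s_4s_3s_2$ we find
\begin{align*}
w\alpha_1=-(\alpha_1+\alpha_2+2\alpha_3+4\alpha_4)\,,\qquad\chi(pwp)=\tfrac52\,.
\end{align*}
So $C^*(G,\gm)$ exists, and the norm of $pwp$ in it exceeds the $L^1$-norm.
\end{ex}

\begin{ex}
Simply laced affine diagrams have $\theta=2$. Hence Hall's equivalence holds when $G$ is a split, simply connected, simply laced simple group of rank at least two over a non-archimedean local field, and $\gm$ is the stabilizer of a panel in its Bruhat--Tits building.
\end{ex}

Pairs for which the second map in (\ref{chain}) has a kernel were found in \cite{palmaqs,lp}, using maximal compact subgroups of $p$-adic groups. For those pairs $C^*(G,\gm)$ does not exist. We can now separate all four completions at once.

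\begin{cor}
There is a Hecke pair whose Hecke algebra is a $BG^*$-algebra and for which none of the three maps in (\ref{chain}) is injective.
\end{cor}

\begin{pf}
Let $(G_1,\gm_1)$ be the pair of Example \ref{ex K4}, and let $(G_2,\gm_2)$ have the same diagram and $q=3$. Note that $3>3^{1/2}+3^{-1/2}$. The Hecke algebra of the product pair is the algebraic tensor product of the two Hecke algebras, so it is a $BG^*$-algebra.

Let $\chi_i$ be the characters (\ref{chi}), and let $\epsilon_i$ be the characters $pgp\mapsto1$. Then $\chi_1\otimes\epsilon_2$ violates (\ref{L1}), while $\epsilon_1\otimes\chi_2$ satisfies (\ref{L1}) and is not positive. Finally $G_1$ is not amenable, being a lattice in the isometry group of hyperbolic space. The result follows from Theorem \ref{thm known}.
\end{pf}

\section{A type which does not preserve unitarity}\label{sec type}

In this section we turn to reductive groups, and show that an equivalence of smooth categories need not respect unitarity.

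\begin{standing}
Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$, residue field $\FF_q$ and $|\varpi|=q^{-1}$. Let $Q(x)=x_1x_8+x_2x_7+x_3x_6+x_4x_5$, with polar bilinear form $b$, and let $GSO_8$ be the identity component of its similitude group. We put $G:=GSO_8(F)/F^\times$, the split adjoint group of type $D_4$. We denote by $K_0$ the image of $GSO_8(\mathcal O)$, and by $K_1$ the kernel of the reduction map from $K_0$ onto $\sG:=GSO_8(\FF_q)/\FF_q^\times$.
\end{standing}

For a projection $e\in\h(G)$, let $\mathcal R_e$ be the category of smooth representations $V$ that are generated by $eV$. It depends only on the ideal $\h(G)e\h(G)$.

\begin{df}[\cite{bk}, Sections 3 and 4]
The projection $e$ is \emph{special} if $\mathcal R_e$ is closed under subquotients. An irreducible representation of a compact open subgroup is a \emph{type} if its isotypic projection is special.
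\end{df}

If $e$ is special, then $\mathcal R_e$ is a finite product of Bernstein components, and $V\mapsto eV$ is an equivalence of $\mathcal R_e$ with the category of $e\h(G)e$-modules \cite[Section 3]{bk}. By a theorem of Bernstein \cite[Corollaire 3.9]{bernstein}, the projection $p_{K_1}$ is special.

\begin{thm}\label{thm type}
For every $F$ there is a projection $e\in\h(G)$ with the following properties:
\begin{itemize}
\item[i)] $e$ is special, and $\mathcal R_e=\mathcal R_{p_{K_1}}$.
\item[ii)] $e\h(G)e$ has no enveloping $C^*$-algebra.
\item[iii)] There is an irreducible $V\in\mathcal R_e$ which is not unitarizable, although $eV$ is a $^*$-representation of $e\h(G)e$ on a finite dimensional Hilbert space.
\end{itemize}
If $q=2$, then one can take $e=p_\gm$ for a subgroup $K_1\subseteq\gm\subseteq K_0$ with $[\gm:K_1]=81$. Thus the trivial representation of $\gm$ is a type which does not preserve unitarity.
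\end{thm}

The projection $e$ will annihilate exactly one irreducible representation $\sigma$ of $\sG$. We first show that no representation of $G$ is lost in this way. We then construct invariant forms whose negative part on the $K_1$-fixed vectors is exactly $\sigma$. Lastly we find the subgroup $\gm$.

\subsection{The reflection representation}

Let $\sB\subseteq\sG$ be a Borel subgroup and $I\subseteq K_0$ its preimage. By Iwahori and Matsumoto \cite{im}, the algebra $\h(G,I)$ contains the Iwahori--Hecke algebra of the affine diagram $\widetilde D_4$. We call the central node $c$ and the other nodes $0,1,2,3$, in such a way that $c,1,2,3$ generate $\h(K_0,I)=\h(\sG,\sB)$. Since $G$ is adjoint, conjugation by the normalizer of $I$ fixes $T_c$ and permutes $T_0,T_1,T_2,T_3$ transitively.

For the diagram $D_4$ we have $\lambda\theta=\lambda\sqrt3<1$. So the reflection module of $\h(\sG,\sB)$ has a positive definite form, it is irreducible, and $f_c,f_1,f_2,f_3$ have no common kernel on it. Let $\sigma$ be the irreducible representation of $\sG$ for which $\sigma^{\sB}$ is this module.

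The next lemma is closely related to the classification of one $K$-type representations in \cite{bm99}. We give a direct proof.

\begin{lemma}\label{lem full}
Let $V$ be a smooth representation of $G$. If the representation of $\sG$ on $V^{K_1}$ is a multiple of $\sigma$, then $V^{K_1}=0$.
\end{lemma}

\begin{pf}
The space $V^I=(V^{K_1})^{\sB}$ is a multiple of the reflection module. By (\ref{refl}), the relations
\begin{align*}
f_if_j=0\qquad\text{and}\qquad f_cf_if_c=\lambda^2f_c
\end{align*}
hold on $V^I$ for distinct $i,j\in\{1,2,3\}$. The normalizer of $I$ acts on $V^I$, and it permutes the three-element subsets of $\{0,1,2,3\}$ transitively. Hence these relations hold for all distinct $i,j\in\{0,1,2,3\}$.

Let $v\in f_cV^I$ and put
\begin{align*}
v':=\lambda^2(v-f_1v-f_2v-f_3v)-(1-3\lambda^2)f_0v\,.
\end{align*}
The relations show that $f_c,f_1,f_2,f_3$ all kill $v'$, so $v'=0$. Applying $f_0$ we get $(4\lambda^2-1)f_0v=0$. Since $q>1$ we have $4\lambda^2<1$, and therefore $f_0v=0$ and $\lambda^2v=f_cf_0v=0$.

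Thus $f_cV^I=0$. As $f_c$ is nonzero on the reflection module, the multiplicity of $\sigma$ in $V^{K_1}$ is zero.
\end{pf}

Let $\sX$ be the set of singular lines in $\FF_q^8$. Two of them are \emph{opposite} if they are not orthogonal for $b$. Let $A$ be the adjacency operator of the opposition relation, acting on the space $\CC[\sX]$ of functions on $\sX$. The following computation is classical, and we include it in order to locate $\sigma$.

\begin{lemma}\label{lem opp}
We have $\CC[\sX]=\CC\mathbf 1\oplus\sigma\oplus\sigma'$, with three inequivalent irreducible summands, on which $A$ acts by $q^6$, $-q^3$ and $q^2$ respectively. If $q=2$, then $\dim\sigma=50$.
\end{lemma}

\begin{pf}
The group $\sG$ has three orbits on $\sX\times\sX$, so there are three inequivalent summands. Let $\sY$ be one of the two $\sG$-orbits of maximal totally singular subspaces. The stabilizers of points of $\sX$ and of $\sY$ are maximal parabolic subgroups. They have fixed vectors in $\sigma$, because any three of $f_c,f_1,f_2,f_3$ have a common kernel on $\sigma^{\sB}$. There are two orbits on $\sX\times\sY$, so the only common constituents of $\CC[\sX]$ and $\CC[\sY]$ are $\CC\mathbf1$ and $\sigma$.

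For $U\in\sY$, the characteristic function $1_U$ of the set of lines in $U$ therefore lies in $\CC\mathbf1\oplus\sigma$, and it is not constant. A singular line outside $U$ is opposite to $q^3$ lines of $U$, and a line inside $U$ is opposite to none. Hence $A1_U=q^3(\mathbf1-1_U)$, and $A$ acts on $\sigma$ by $-q^3$.

Each singular line is opposite to $q^6$ others, and two distinct orthogonal singular lines have $q^6-q^5$ common opposites. Expanding $A^2$ over the three orbits, we see that on $\mathbf1^\perp$ the operator $A$ satisfies a monic quadratic equation with constant term $-q^5$. Its roots are $-q^3$ and $q^2$. The second root must occur, because $A$ has trace zero and $|\sX|>q^6$.

If $q=2$, then $|\sX|=135$ and the trace gives $64-8\dim\sigma+4(134-\dim\sigma)=0$.
\end{pf}

\subsection{A family of invariant forms}

Let $X$ be the compact space of singular lines in $F^8$. The group $K_0$ acts transitively on it, and we let $\nu$ be the $K_0$-invariant probability measure. The $K_1$-orbits are the fibers of the reduction map $X\to\sX$. Denote by $\|\cdot\|$ the maximum norm on $F^8$ and by $m(g)$ the similitude factor. The functions
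\begin{align*}
J(g,x):=\frac{\|gx\|}{|m(g)|^{1/2}\|x\|}\,,\qquad k(x,y):=\frac{|b(x,y)|}{\|x\|\,\|y\|}
\end{align*}
are well defined for $g\in G$ and $x,y\in X$. The first is a locally constant cocycle which is trivial on $K_0$. We have
\begin{align}\label{cocycle}
k(gx,gy)=\frac{k(x,y)}{J(g,x)J(g,y)}\,,\qquad d\nu(gx)=J(g,x)^{-6}\,d\nu(x)\,.
\end{align}
The first equality is immediate. By transitivity of $K_0$, it suffices to check the second when $g$ fixes the line $x$. If $g$ acts on $x$ by the scalar $a$, then its determinant on the tangent space $\mathrm{Hom}(x,x^\perp/x)$ has absolute value $|m(g)|^3|a|^{-6}$, as required.

For real $z>0$, let $V_z$ be the degenerate principal series representation on the locally constant functions on $X$ given by
\begin{align*}
(g^{-1}\cdot f)(x):=J(g,x)^{-6-z}f(gx)\,.
\end{align*}
We identify $V_z^{K_1}$ with $\CC[\sX]$.

\begin{lemma}\label{lem form}
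The Hermitian form
\begin{align*}
\langle f,f'\rangle_z:=\int_X\int_X f(x)\overline{f'(y)}\,k(x,y)^z\,d\nu(x)\,d\nu(y)
\end{align*}
on $V_z$ is $G$-invariant. If $z\ge6$, it is positive definite on $\CC\mathbf1\oplus\sigma'$ and negative definite on $\sigma$.
\end{lemma}

\begin{pf}
Invariance follows from (\ref{cocycle}) by a change of variables. We have $k(x,y)=1$ if the reductions of $x$ and $y$ are opposite, and $k(x,y)\le q^{-1}$ otherwise. Hence the matrix of the form on $\CC[\sX]$ is $|\sX|^{-2}(A+R_z)$, where the entries of $R_z$ lie in $[0,q^{-z}]$. Since $|\sX|<q^8$, we have $\|R_z\|<q^{8-z}\le q^2$. The result now follows from Lemma \ref{lem opp}.
\end{pf}

\subsection{A subgroup of order 81}

Suppose now that $q=2$. Then $\sG$ is the simple group $\Omega_8^+(2)$, which has index two in the isometry group of $Q$. We model the quadratic space $\FF_2^8$ as
\begin{align*}
\FF_{64}\oplus\FF_4\,,\qquad Q(x,y)=\mathrm{Tr}_{\FF_8/\FF_2}(x^9)+y^3\,.
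\end{align*}
Both summands are nondegenerate of minus type, so their sum is split. The maps
\begin{align}\label{Lambda}
(x,y)\longmapsto(\zeta x^{4^j},\omega y)\,,\qquad\zeta^9=1\,,\quad\omega^3=1\,,\quad j\in\ZZ/3\ZZ\,,
\end{align}
form a group $\Lambda$ of isometries of order $81$. Since this order is odd, $\Lambda\subseteq\sG$.

\begin{prop}\label{prop 81}
The subgroup $\Lambda$ has a nonzero fixed vector in every irreducible representation of $\sG$ other than $\sigma$, and it has none in $\sigma$.
\end{prop}

\begin{pf}
We use the character table of $\sG$ in \cite{atlas}, where the group is called $O_8^+(2)$. The first three rows below describe its classes of nontrivial $3$-elements. A triality automorphism permutes $3A,3B,3C$ cyclically, does the same to $9A,9B,9C$, and fixes $3D$ and $3E$. An isometry outside $\sG$ interchanges $3B$ with $3C$, and $9B$ with $9C$.
\[
\begin{array}{l|cccccccc}
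\text{class of } g&3A&3B&3C&3D&3E&9A&9B&9C\\ \hline
\text{rank of } g-1&2&8&8&6&4&6&8&8\\
|C_{\sG}(g)|&77760&77760&77760&1944&648&27&27&27\\
\text{elements in }\Lambda&2&2&2&14&6&18&18&18
\end{array}
\]

Let us verify the last row. The cube of (\ref{Lambda}) is $(x,y)\mapsto(\zeta^3x,y)$. Consider first the nine maps $x\mapsto\zeta x^{4^j}$ with $\zeta^3=1$. One is the identity, and two have no nonzero fixed vector. Each of the six with $j\ne0$ fixes exactly an $\FF_4$-line, by Hilbert's Theorem 90. Combining these with the three values of $\omega$, we get $2$, $6$, $14$ and $4$ elements for which $g-1$ has rank $2$, $4$, $6$ and $8$ respectively.

If $\zeta^3\neq1$, then $g$ has order $9$ and fixes no nonzero vector of $\FF_{64}$. There are $18$ such elements with $\omega=1$ and $36$ with $\omega\neq1$. Finally, the transvection $(x,y)\mapsto(x,y^2)$ is an isometry outside $\sG$ which normalizes $\Lambda$. So the elements of rank $8$ are equally divided between the classes $B$ and $C$.

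For an irreducible character $\chi$, write $\chi(3^*)$ for the sum of its values on $3A,3B,3C$, and $\chi(9^*)$ for the sum of its values on $9A,9B,9C$. The space of $\Lambda$-fixed vectors has dimension $d(\chi)=(\chi(1)+s(\chi))/81$, where
\begin{align*}
s(\chi):=2\chi(3^*)+14\chi(3D)+6\chi(3E)+18\chi(9^*)\,.
\end{align*}
The function $s$ is invariant under triality, and column orthogonality gives
\begin{align*}
\sum_\chi|s(\chi)|^2=3\cdot2^2\cdot77760+14^2\cdot1944+6^2\cdot648+3\cdot18^2\cdot27=1363716\,.
\end{align*}
This number is smaller than both $1200^2$ and $3\cdot700^2$. If $d(\chi)=0$, then $|s(\chi)|=\chi(1)$. So either $\chi$ is fixed by triality and $\chi(1)<1200$, or it is not fixed and $\chi(1)<700$. The next table lists all such characters from \cite{atlas}, with one row for each triality orbit.
\[
\begin{array}{rc|rrrr|r}
\chi(1)&\text{orbit size}&\chi(3^*)&\chi(3D)&\chi(3E)&\chi(9^*)&d(\chi)\\ \hline
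1&1&3&1&1&3&1\\
28&1&30&1&1&3&2\\
35&3&24&-1&2&0&1\\
50&1&15&-4&5&-3&0\\
84&3&9&3&3&0&2\\
175&1&-15&13&4&3&5\\
210&3&9&-6&3&0&2\\
300&1&90&3&-6&0&6\\
350&1&105&-1&-1&-3&6\\
525&1&90&12&3&0&11\\
567&3&81&0&0&0&9\\
700&1&-60&-2&7&3&8\\
972&1&0&0&0&0&12
\end{array}
\]
Thus $d(\chi)=0$ exactly for the unique character of degree $50$. By Lemma \ref{lem opp} this is the character of $\sigma$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm type}]
We regard the group algebra of $\sG$ as the subalgebra $\h(K_0,K_1)$ of $\h(G)$. Let $e$ be a projection in it which is zero on $\sigma$ and nonzero on every other irreducible representation of $\sG$. For any $q$ we can take $p_{K_1}$ minus the isotypic projection of $\sigma$. For $q=2$, Proposition \ref{prop 81} allows us to take $e=p_\gm$, where $\gm$ is the preimage of $\Lambda$ in $K_0$.

$i)$ Let $\mathcal J:=\h(G)e\h(G)$, and consider the smooth representation $V:=\h(G)/\mathcal J$. Since $eV=0$, the representation $V^{K_1}$ of $\sG$ is a multiple of $\sigma$. It is zero by Lemma \ref{lem full}, so $p_{K_1}\in\mathcal J$. As $e=ep_{K_1}$, the projections $e$ and $p_{K_1}$ generate the same ideal. Hence $\mathcal R_e=\mathcal R_{p_{K_1}}$, and $e$ is special.

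$ii)$ Let $z\ge6$. We have $eV_z\subseteq\CC\mathbf1\oplus\sigma'$, so by Lemma \ref{lem form} the space $eV_z$ is a finite dimensional Hilbert space. Since the form is $G$-invariant, the action of $e\h(G)e$ on it is a $^*$-representation.

Since $e$ is nonzero on the trivial representation of $\sG$, we have $ep_{K_0}=p_{K_0}e=p_{K_0}$. Therefore $h:=p_{K_0}g^{-1}p_{K_0}$ lies in $e\h(G)e$, where $g:=\mathrm{diag}(\varpi,1,\dots,1,\varpi^{-1})$. The line $V_z^{K_0}=\CC\mathbf1$ lies in $eV_z$, and $h$ acts on it by the scalar
\begin{align*}
\phi(z)=\int_XJ(g,x)^{-6-z}\,d\nu(x)\,.
\end{align*}
We have $J(g,x)=q^{-1}$ on a neighbourhood of the first coordinate line. Hence $\phi(z)\to\infty$ as $z\to\infty$, and the norms of $h$ in the $^*$-representations $eV_z$ are unbounded.

$iii)$ Fix $z\geq6$ with $\phi(z)>1$, and decompose $eV_z$ into irreducible $^*$-representations. One summand is not killed by $p_{K_0}$, and so it contains $\mathbf1$. By $i)$, this summand is isomorphic to $eV$ for an irreducible $V\in\mathcal R_e$. Then $h$ has the eigenvalue $\phi(z)>1$ on $V$. Since $h$ is a contraction in every unitary representation, $V$ is not unitarizable.
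\end{pf}

\begin{rem}
It follows that the rigidity assumption in the main theorem of \cite{ciubotaru} cannot be removed, and that there are types which are not rigid.
\end{rem}

\section{Solvable groups and crossed products}\label{sec solvable}

In this section we settle two further questions about completions. Both examples come from twisting by non-unitary representations of a dihedral group.

\subsection{Amenability and the $L^1$-completion}

Tzanev \cite{tzanev} originally stated his amenability criterion with $C^*(L^1(G,\gm))$ in the place of $pC^*(G)p$. It was observed in \cite{klq} that his proof gives the version recalled in Theorem \ref{thm known}. The two algebras are known to agree when $G$ is Hermitian \cite[Theorem 5.14]{klq} or has subexponential growth \cite{palmaqs}. Amenability alone is not enough.

\begin{thm}
There is a Hecke pair with $G$ solvable such that $C^*(L^1(G,\gm))\to C_r^*(G,\gm)$ is not injective.
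\end{thm}

\begin{pf}
Let $N$ be the Heisenberg group $\QQ_3^3$, with the product
\begin{align*}
(a,b,c)(a',b',c')=\big(a+a',\,b+b',\,c+c'+\tfrac12(ab'-a'b)\big)\,.
\end{align*}
The discrete group $L=\langle t,w\mid w^4=1,\ wtw^{-1}=t^{-1}\rangle$ acts on $N$ by $t(a,b,c)=(3a,b/3,c)$ and $w(a,b,c)=(b,-a,c)$. We take $G:=N\rtimes L$ and $\gm:=\ZZ_3^3\rtimes\langle w\rangle$.

Let $\psi$ be a character of $\QQ_3$ with kernel $\ZZ_3$, and give $\ZZ_3$ measure one. The Schr\"odinger--Weil representation of $G$ on the space $\mathscr S$ of locally constant, compactly supported functions on $\QQ_3$ is given by
\begin{align*}
((a,b,c)\xi)(x)=\psi(c+bx+\tfrac12ab)\,\xi(x+a)\,,\qquad(t\xi)(x)=3^{1/2}\xi(x/3)\,,
\end{align*}
and $(w\xi)(x)=\int\xi(y)\psi(xy)\,dy$. It preserves the $L^2$ inner product. Its $\ZZ_3^3$-fixed vectors are the multiples of $\xi_0:=1_{\ZZ_3}$, and $w\xi_0=\xi_0$.

Let $G$ act on $\CC^2$ through $L$, with $t$ acting as $\mathrm{diag}(3^{1/2},3^{-1/2})$ and $w$ interchanging the coordinates. This action preserves the form $u_1\overline{v_2}+u_2\overline{v_1}$. The $\gm$-fixed vectors of $\mathscr S\otimes\CC^2$ are the multiples of $\eta:=\xi_0\otimes(1,1)$, and $\langle\eta,\eta\rangle=2$. So $\h(G,\gm)$ acts on $\eta$ by a one-dimensional $^*$-representation $\chi$. For $g=ht^nw^j$ with $h\in N$ we have
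\begin{align*}
\chi(pgp)=\langle ht^n\xi_0,\xi_0\rangle\,\frac{3^{n/2}+3^{-n/2}}{2}\,.
\end{align*}
The absolute value of $ht^n\xi_0$ is $3^{n/2}$ times the characteristic function of a coset of $3^n\ZZ_3$. Hence $|\langle ht^n\xi_0,\xi_0\rangle|\le3^{-|n|/2}$, and $\chi$ satisfies (\ref{L1}).

Now let $f:=\sum_{a=0}^2(a,0,0)\,t\,p-2p$. Then
\begin{align*}
f\eta=\xi_0\otimes(3,1)-2\eta=\xi_0\otimes(1,-1)\,,
\end{align*}
so $\chi(f^*f)=-1$. Thus $\chi$ does not extend to $pC^*(G)p$, and hence not to $C_r^*(G,\gm)$.
\end{pf}

\subsection{Existence of full crossed products}

Covariant representations in \cite{palmaI} involve pre-$^*$-representations of the Hecke algebra. This led Palma to ask whether the existence of $C^*(G,\gm)$ implies that $\h(G,\gm)$ is a $BG^*$-algebra \cite[Section 7]{palmaenv}, and whether it implies that all full crossed products by $(G,\gm)$ exist \cite[Open Question 4.5]{palmaII}. We answer both questions by adding a dilation to the infinite dihedral pair considered in \cite{tzanev,klq}.

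Let $G$ be the discrete group of affine maps $x\mapsto\pm2^nx+a$, with $n\in\ZZ$ and $a\in\ZZ[\frac12]$, and let $\gm$ consist of the maps $x\mapsto\pm x$. Let $G$ act on the set $\ZZ$, and on the trivial line bundle over it, through translation by $n$. Since $\gm$ acts trivially, this action is $\gm$-good and has the $\gm$-intersection property \cite[Section 2.2]{palmaI}. So the crossed product $C_c(\ZZ)\times^{alg}G/\gm$ is defined.

\begin{thm}
For this pair $C^*(G,\gm)$ exists, but $\h(G,\gm)$ is not a $BG^*$-algebra, and the full crossed product $C_0(\ZZ)\times G/\gm$ does not exist.
\end{thm}

\begin{pf}
Let $c_a:=pgp$ for $g(x)=x+a$, and let $u:=pgp$ for $g(x)=2x$. Then $u$ is unitary, the elements $c_au^n$ with $a\ge0$ form a basis of $\h(G,\gm)$, and the operations are determined by
\begin{align*}
c_a^*=c_{-a}=c_a\,,\qquad 2c_ac_b=c_{a+b}+c_{a-b}\,,\qquad uc_au^*=c_{2a}\,.
\end{align*}
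In particular $2c_a^2=uc_au^*+1$. In a $^*$-representation $\pi$ this gives $2\|\pi(c_a)\|^2\le\|\pi(c_a)\|+1$, so $\|\pi(c_a)\|\le1$. Hence $C^*(G,\gm)$ exists.

Let $\{\delta_k\}$ be the standard basis of $\ell^2(\ZZ)$. For each $\kappa>0$ the formulas
\begin{align*}
\mu_\kappa(u)\delta_k:=\delta_{k-1}\,,\qquad\mu_\kappa(c_a)\delta_k:=\cosh(2^k\kappa a)\,\delta_k
\end{align*}
respect the relations above. They define a pre-$^*$-representation on the span of the $\delta_k$, in which $\mu_\kappa(c_1)$ is unbounded. So $\h(G,\gm)$ is not a $BG^*$-algebra.

By its definition in \cite[Section 3.1]{palmaI}, the algebraic crossed product consists of the finitely supported, left $\gm$-invariant functions $G/\gm\to C_c(\ZZ)$. It has the basis $1_kc_au^n$, where $1_k$ is the characteristic function of $k\in\ZZ$ and $a\geq0$. The additional relations are $c_a1_k=1_kc_a$ and $u1_ku^*=1_{k-1}$.

Let $R_k$ be the projection onto $\CC\delta_k$. The operators $R_k\mu_\kappa(c_au^n)$ extend to bounded rank one operators on $\ell^2(\ZZ)$, and
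\begin{align*}
\Phi_\kappa(1_kc_au^n):=R_k\,\mu_\kappa(c_au^n)
\end{align*}
defines a $^*$-representation of the crossed product. Its restriction to $C_c(\ZZ)$ is the multiplication representation, which extends to $C_0(\ZZ)$. Since $\|\Phi_\kappa(1_0c_1)\|=\cosh\kappa$ is unbounded in $\kappa$, the supremum which defines the norm of the full crossed product is infinite at $1_0c_1$.
\end{pf}

\end{document}
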